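\documentclass[twoside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{bthm}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ch}{\operatorname{Ch}}
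\newcommand{\mult}{\operatorname{mult}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Just infinite Iwasawa modules]{Just infinite Iwasawa modules and a question of Venjakob}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Venjakob asked for which compact $p$-adic Lie groups $G$ the Gabriel dimension of every finitely generated Iwasawa module equals its Bj\"ork dimension. We show that this holds exactly when the Lie algebra of $G$ has a complete flag of ideals. The main tool is a rigidity theorem for just infinite modules, valid for all $G$. For the groups so singled out, and for odd $p$, every just infinite module in characteristic $p$ embeds in a module induced from a line over a local field. For $G=\zp\rtimes\zp$ we list these modules completely. As an application we determine the possible limits of the twisted characteristic polynomials of completely faithful modules.
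\end{abstract}

\maketitle

\section{Introduction}

Modules over the Iwasawa algebra $\Lambda(G)=\zp[[G]]$ of a compact $p$-adic Lie group are studied layer by layer along their dimension filtration. The structure theorem of Coates, Schneider and Sujatha \cite{CSS} concerns the layer of codimension one. This paper is about the opposite end. A module is \emph{just infinite} if it is infinite and all its proper quotients are finite. Every infinite finitely generated module has such a quotient. For $G=\zp^d$ these modules are supported on the irreducible curves of $\operatorname{Spec}\Lambda(G)$. For non-abelian $G$ one has to ask whether they still have dimension one, and what they look like.

The first problem is part of a question of Venjakob \cite[end of \S6]{V}. A module $M$ has a Bj\"ork dimension $\delta(M)$, defined by Ext groups, and a Gabriel dimension $\kappa(M)$, defined by chains of submodules. He asked for which groups the two always agree, and noted that they do for abelian groups. Call a Lie algebra over $\qp$ \emph{split solvable} if it has a complete flag of ideals.

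\begin{bthm}[Theorem \ref{main}]
For a compact $p$-adic Lie group $G$ with Lie algebra $\g$, the following are equivalent.
\begin{enumerate}
\item $\kappa(M)=\delta(M)$ for every non-zero finitely generated $\Lambda(G)$-module $M$.
\item Every just infinite $\fp[[G]]$-module has Bj\"ork dimension one.
\item $\g$ is split solvable.
\end{enumerate}
\end{bthm}

The closest earlier results concern the module $M=\Lambda(G)$. Ardakov \cite{A1} proved equality for it when $\g$ is solvable or $\mathfrak{sl}_2(\qp)$, and strict inequality for the other split simple algebras when $p\geq5$. Timmins \cite{Ti} treated algebras which are split simple over a proper extension of $\qp$. These negative results come from the absence of modules of dimension one, so they cannot apply to $GL_2(\zp)$ or to solvable groups. We use instead a constraint on the stabilizers of vectors.

\begin{bthm}[Theorem \ref{rigid}]
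Let $N$ be a just infinite $\fp[[G]]$-module with a non-zero vector fixed by a closed subgroup with Lie algebra $\h$. Then $\g$ has a subalgebra $\p$ and a subspace $\s\supseteq\h$ such that
\[[\p,\s]\subseteq\s\qquad\text{and}\qquad\codim\p\leq\delta(N)\leq\codim\s.\]
\end{bthm}

This is a non-commutative relative of Chai's rigidity theorem for formal tori \cite{Ch}. The proof follows the decomposition of $N$ over smaller and smaller open subgroups, a device modelled on Ardakov's treatment of prime ideals \cite{A2}.

We then turn to the second problem, for $p$ odd. For split solvable $\g$, Theorem \ref{lie} says that every just infinite $\fp[[G]]$-module embeds in a module induced from a line over a local field. The essential case is the ``false Tate curve'' group of \cite{V}.

\begin{bthm}[Theorem \ref{class} and Corollary \ref{list}]
Let $G=H\rtimes\Gamma$ with $H=\zp$ and $\Gamma$ open in $\zp^\times$. Put $K=\qp(\mu_{p^\infty})^\Gamma$. Consider, up to finite modules, the just infinite $\fp[[G]]$-modules on which $H$ acts non-trivially. Each of them determines a monic irreducible polynomial over $K$. The polynomials which occur are exactly the minimal polynomials of the elements $\beta\in\overline{\mathbb Q}_p$ with
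\[|\beta-1|<1\qquad\text{and}\qquad N_{\qp(\beta)/\qp}(\beta)=1.\]
The modules belonging to $\beta$ are permuted simply transitively by $\zp/e^{-1}\Z$, where $e$ is the tame ramification index of $K(\beta)/\qp$.
\end{bthm}

These modules are lattices in $\Gamma$-modules over the field of norms, with no Frobenius structure. The theorem resembles the Levelt--Turrittin classification of formal connections and Sen's theory \cite{Sen} in characteristic zero. Berger and Rozensztajn \cite{BR} studied the decompletion step of Sen's theory in characteristic $p$. For the non-compact Borel subgroup of $GL_2(\qp)$, where a Frobenius is present, see Berger and Vienney \cite{BV}. Our method is to lift a module to the finite layers of the cyclotomic tower, to find a stable line there by local class field theory, and to return by compactness.

Venjakob showed that $\Lambda(G)$-modules of finite positive rank over $\Lambda(H)$ are completely faithful, so that they have no characteristic ideal. Asvin G \cite{As} found that their twisted characteristic polynomials nevertheless converge. Theorem \ref{limit} identifies the limit with the polynomial above and determines all possible limits. We do not classify the completely faithful modules over $\Lambda(G)$ itself, and we do not settle the pseudo-nullity of the unramified Iwasawa module, also raised in \cite{V}.

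\medskip
\textsc{Convention.} Modules over $\Lambda(G)$ and $\Omega(G)=\fp[[G]]$ are finitely generated left modules. The prime $p$ is arbitrary in Sections \ref{sdim}--\ref{sgab} and odd afterwards.

\section{Dimensions}\label{sdim}

Let $d=\dim G$. For $M\neq0$ let $j(M)$ be the least $j$ with $\Ext^j_{\Lambda(G)}(M,\Lambda(G))\neq0$, and put $\delta(M)=d+1-j(M)$. If $pM=0$, this is also $d$ minus the grade of $M$ over $\Omega(G)$. The Gabriel dimension $\kappa(M)$ is the deviation of the lattice of submodules \cite[Ch.~6]{MR}, so that non-zero modules of finite length have $\kappa=0$. We use the following standard facts; see \cite[\S3]{V1}, \cite[\S5]{AB}, \cite[\S10.1]{MR} and \cite[Ch.~7, 9]{DDMS}.

\begin{itemize}
\item[(D1)] One has $\kappa\leq\delta$. Both dimensions vanish exactly on the non-zero finite modules and are unchanged by restriction to an open subgroup. The dimension of an extension is the larger of the dimensions of the two ends.
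\item[(D2)] Let $U$ be uniform with Lie lattice $\mathfrak l$, and let $\m$ be the maximal ideal of $\Omega(U)$. Then $\gr\Omega(U)=\operatorname{Sym}(\mathfrak l/p\mathfrak l)$, where $\bar y$ corresponds to the class of $\exp(y)-1$ in $\m/\m^2$. For an $\Omega(U)$-module $M$, the support $\Ch_U(M)$ of $\gr M$ is a cone of dimension $\delta(M)$. For an extension it is the union of the cones of the two ends.
\item[(D3)] In the same setting, $\dim_{\fp}M/\m^iM\sim\mult_U(M)\,i^{\delta}/\delta!$ with $\delta=\delta(M)$. The multiplicity $\mult_U(M)$ is a positive integer. It is additive in exact sequences, if modules of smaller dimension are counted as zero.
\end{itemize}

A just infinite module has $\kappa=1$ and has no non-zero finite submodule.

\begin{lem}\label{mult}
Let $G$ be uniform, $G_n=G^{p^n}$, and let $M\ne0$ be an $\Omega(G)$-module. Then $\mult_{G_n}(M)=O(p^{n\delta(M)})$.
\end{lem}

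\begin{proof}
Let $\m_n$ be the maximal ideal of $\Omega(G_n)$. By (D2) the two-sided ideal $\m_n\Omega(G)$ contains $\m^{dp^n}$. Hence $\m_n^iM\supseteq\m^{dp^ni}M$, and so $\mult_{G_n}(M)\leq(dp^n)^{\delta(M)}\mult_G(M)$.
\end{proof}

\begin{lem}\label{normal}
Let $G$ be uniform, $R=\Lambda(G)$ or $\Omega(G)$, and let $z\neq0$ be a non-unit with $zR=Rz$. If $\kappa=\delta$ on all $R$-modules killed by $z$, then $\kappa=\delta$ on all $R$-modules.
\end{lem}

\begin{proof}
The $z$-power torsion of $M$ is a finite extension of modules killed by $z$. By (D1) we may therefore assume that $z$ is injective on $M\neq0$. Write $zr=\tau(r)z$, where $\tau$ is an automorphism of the domain $R$. The quotients $z^iM/z^{i+1}M$ are twists of $M/zM\neq0$ by powers of $\tau$. Thus
\[\kappa(M)\geq\kappa(M/zM)+1=\delta(M/zM)+1,\]
and it suffices to prove $\delta(M/zM)\geq\delta(M)-1$.

If $F_\bullet$ is a free resolution of $M$, then $zF_\bullet$ is one of $zM$. To $\varphi\in\Hom(F_i,R)$ attach $\varphi^\tau\in\Hom(zF_i,R)$, given by $\varphi^\tau(zx)=\tau(\varphi(x))$. This is a bijection of complexes, and the restriction of $\varphi$ to $zF_i$ is $\varphi^\tau z$. So the image of $\Ext^j(M,R)$ in $\Ext^j(zM,R)$ is $\Ext^j(zM,R)z$. When $j$ is the grade of $M$ over $R$, this is a proper submodule by Nakayama's lemma. Hence $\Ext^{j+1}(M/zM,R)\neq0$.
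\end{proof}

\section{Restriction to open subgroups}

Let $\mathcal Q(U)$ be the category of $\Omega(U)$-modules modulo finite ones. Its simple objects are represented by the just infinite modules.

\begin{lem}\label{cliff}
Let $V$ be an open normal subgroup of $U$, and let $N,N'$ be just infinite $\Omega(U)$-modules.
\begin{enumerate}
\item As a $V$-module, $N$ embeds in a finite direct sum of just infinite quotients of itself, which are the $U$-conjugates of one of them. So $N$ is semisimple in $\mathcal Q(V)$, and its constituents form one $U$-orbit.
\item If $U/V$ is a $p$-group and $N,N'$ have a common constituent in $\mathcal Q(V)$, then $N\cong N'$ in $\mathcal Q(U)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $N_1$ be maximal among the $V$-submodules of infinite index. Then $\bigcap_{g\in U/V}gN_1$ is a $U$-submodule of infinite index, hence zero. So $N$ embeds in $\bigoplus_g N/gN_1$.

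(2) By semisimplicity there is a non-zero morphism $N\to N'$ in $\mathcal Q(V)$. By (1), $N'$ has no non-zero finite $V$-submodule. Therefore $\Hom_V(N_0,N')\neq0$ for some submodule $N_0\subseteq N$ of finite index, which we may take to be $U$-stable. The $p$-group $U/V$ acts on this $\fp$-vector space, so it fixes a non-zero element. A non-zero $U$-map $N_0\to N'$ is injective with finite cokernel.
\end{proof}

\begin{thm}\label{rigid}
Let $N$ be a just infinite $\Omega(G)$-module, and let $0\neq m\in N$ be fixed by a closed subgroup $H$ with Lie algebra $\h$. Then there are a subalgebra $\p\subseteq\g$ and a subspace $\s\supseteq\h$ with $[\p,\s]\subseteq\s$ and
\[\codim\p\leq\delta(N)\leq\codim\s.\]
\end{thm}

\begin{proof}
Put $\delta=\delta(N)$. All constituents of $N$ over an open normal subgroup are conjugate, so they all have dimension $\delta$. By Lemma \ref{cliff}(1) we may assume that $G$ is uniform. Put $G_n=G^{p^n}$. The same lemma gives surjections
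\[N=N_0\to N_1\to N_2\to\cdots\]
such that $N_n$ is a just infinite $G_n$-module in which the image of $m$ is non-zero. Let $\xi_n$ be the class of $N_n$ in $\mathcal Q(G_n)$.

\emph{Construction of $\p$.} Let $\mathcal P_n$ be the set of constituents of $N$ in $\mathcal Q(G_n)$, up to isomorphism. The group $G/G_n$ acts transitively on it, and
\[|\mathcal P_n|\leq\mult_{G_n}(N)=O(p^{n\delta})\]
by Lemma \ref{mult}. For $n'\geq n$, each element of $\mathcal P_{n'}$ is a constituent of exactly one element of $\mathcal P_n$, by Lemma \ref{cliff}(2). The resulting $G$-map $\mathcal P_{n'}\to\mathcal P_n$ sends $\xi_{n'}$ to $\xi_n$. Its fibres are $G_n$-orbits by Lemma \ref{cliff}(1).

The stabilizers $P_n$ of the $\xi_n$ therefore decrease and satisfy $P_n=G_nP_{n'}$. By compactness $P_n=G_nP$, where $P=\bigcap_nP_n$. An open uniform subgroup $P'$ of $P$ has $P'^{\,p^n}\subseteq G_n$, so $[G_nP:G_n]=O(p^{n\dim P})$. Consequently
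\[p^{nd}=|\mathcal P_n|\cdot[G_nP:G_n]=O(p^{n(\delta+\dim P)}).\]
Thus $\p=\operatorname{Lie}P$ has codimension at most $\delta$.

\emph{Construction of $\s$.} Let $\Sigma$ be the set of $y\in\g$ with the following property: for every $n$, some just infinite module in the class $\xi_n$ has a non-zero vector fixed by $\exp(p^ky)$ for large $k$. Then $\Sigma$ contains $\h$ and is stable under $\operatorname{Ad}(P)$. So its span $\s$ contains $\h$ and satisfies $[\p,\s]\subseteq\s$.

Choose a basis $y_1,\dots,y_d$ of $\g$ such that $y_1,\dots,y_r$ lie in $\Sigma$ and form a basis of $\s$. After multiplying all $y_i$ by a large power of $p$, they span the Lie lattice of a uniform open subgroup $U\subseteq G$. Fix $n$ with $G_n\subseteq U$, and put $I=\Omega(U)\otimes_{\Omega(G_n)}N_n$. This module contains $N_n$, so $\delta(I)\geq\delta$.

Let $i\leq r$. A non-zero vector of a just infinite module generates a submodule of finite index, and induction from $G_n$ to $U$ is exact and preserves finiteness. Hence $I$ is isomorphic in $\mathcal Q(U)$ to a cyclic module whose generator is killed by
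\[\exp(p^ky_i)-1=(\exp(y_i)-1)^{p^k}\]
for some $k$. By (D2), $\bar y_i$ vanishes on $\Ch_U(I)$. The linear forms $\bar y_1,\dots,\bar y_r$ are independent, so $\delta\leq\delta(I)\leq d-r$.
\end{proof}

\begin{cor}\label{sub}
Suppose in addition that some $x\in\h$ acts invertibly on $\g/\h$. Then $\delta(N)$ is the codimension of a proper subalgebra of $\g$ containing $\h$.
\end{cor}

\begin{proof}
The space $\s/\h$ contains the image of $(\p+\h)/\h$ under $\ad x$. Hence
\[\delta(N)\leq\codim\s\leq\codim(\p+\h)\leq\codim\p\leq\delta(N).\]
Equality holds throughout, so $\h\subseteq\p$. Finally $\delta(N)\geq1$, as $N$ is infinite.
\end{proof}

\section{The Gabriel dimension}\label{sgab}

Every proper subalgebra $\h\subset\g$ is the Lie algebra of a closed subgroup $H$ of infinite index. The cyclic module $\fp[[G/H]]$ has a just infinite quotient, and its generator is fixed by $H$. So Corollary \ref{sub} produces just infinite modules of controlled dimension.

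\begin{thm}\label{main}
For a compact $p$-adic Lie group $G$, the following are equivalent.
\begin{enumerate}
\item $\kappa(M)=\delta(M)$ for every non-zero $\Lambda(G)$-module $M$.
\item Every just infinite $\Omega(G)$-module has $\delta=1$.
\item $\g$ is split solvable.
\end{enumerate}
\end{thm}

\begin{proof}
(1) implies (2) because just infinite modules have $\kappa=1$.

Assume (2), and let $x\in\g$. Let $\h$ be the sum of the generalized eigenspaces of $\ad x$ for eigenvalues in $\qp$. This is a subalgebra containing $x$. On $\g/\h$ the map $\ad x$ has no eigenvalue in $\qp$, and in particular it is invertible. If $\h\neq\g$, then (2) and Corollary \ref{sub} give a subalgebra $\p\supseteq\h$ of codimension one. But then $\ad x$ acts on the quotient $\g/\p$ of $\g/\h$ by a scalar in $\qp$, a contradiction. So all eigenvalues of all $\ad x$ lie in $\qp$.

A non-zero Levi subalgebra of $\g$ would therefore be split and would contain $\mathfrak{sl}_2(\qp)$. There, $\ad\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right)$ has the eigenvalue $2\sqrt p$. Hence $\g$ is solvable. The weights provided by Lie's theorem take values in $\qp$, so the adjoint action can be triangularized over $\qp$. This is (3).

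Assume (3). By (D1) we may take $G$ uniform. We first prove $\kappa=\delta$ for $\Omega(G)$-modules, by induction on $d$; the case $d=0$ is trivial. A one-dimensional ideal of $\g$ gives a closed normal subgroup $A=\overline{\langle h\rangle}\cong\zp$ with $G/A$ uniform. The element $z=h-1$ is normal, and $\Omega(G)/z=\Omega(G/A)$. For modules killed by $z$, both dimensions are the same over $G$ and over $G/A$; for $\delta$ this follows from (D3). So Lemma \ref{normal} completes the induction. The same lemma with $z=p$ then gives (1).
\end{proof}

\begin{ex}
In each case below $\h$ is a maximal subalgebra to which Corollary \ref{sub} applies. So there is a module with $\kappa=1$ and $\delta=\codim\h$.
\begin{enumerate}
\item $G$ is open in $GL_2(\zp)$ and $\h$ is a non-split Cartan subalgebra. Then $\delta=2$.
\item $G=SL_\ell(\zp)$ with $\ell$ prime, and $\h$ is the trace zero part of the unramified extension of degree $\ell$. Over $\overline{\mathbb Q}_p$, a larger subalgebra contains the root spaces indexed by $(i,i+a)$ for some $a\neq0$ and all $i\in\Z/\ell$, and these generate $\mathfrak{sl}_\ell$. Then $\delta=\ell^2-\ell$, while $d=\ell^2-1$.
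\item $G=\zp^{d-1}\rtimes\zp$ with $d\geq3$, where the Lie algebra $\h$ of the second factor acts irreducibly. Then $\delta=d-1$. This case also follows from \cite{Ch}.
\end{enumerate}
\end{ex}

\section{Semilinear representations over the field of norms}\label{snorm}

Fix compatible primitive $p^n$-th roots of unity $\zeta_n$ and a topological generator $\gamma_0$ of $\zp^\times$. Let $K\subset\overline{\mathbb Q}_p$ be finite over $\qp$, with residue field $k_K$ and absolute Galois group $\mathcal G_K$. Put
\[K_n=K(\zeta_n),\qquad\nu_n=[K_n:K],\qquad\Gamma_K=\Gal(K_\infty/K)\subseteq\zp^\times.\]
We use the generator $\gamma=\gamma_K=\gamma_0^{[\zp^\times:\Gamma_K]}$ of $\Gamma_K$. We recall two facts from \cite{W}.

\begin{itemize}
\item[(N1)] The field of norms $E_K$ is a local field of characteristic $p$, with $E_K^\times=\varprojlim K_n^\times$ and with a faithful continuous action of $\Gamma_K$. One has $E_{\qp}=\fp((X))$, where $q:=1+X=(\zeta_n)_n$. The $E_K$ are the finite subextensions of a separable closure $E^s$ of $E_{\qp}$. The group $\mathcal G_{\qp}$ acts on $E^s$, and $\Gal(E^s/E_K)=\mathcal G_{K_\infty}$.
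\item[(N2)] Let $E_K^+$ be the ring of integers. For large $n$, the map $x\mapsto x_n$ preserves normalized valuations and induces an equivariant ring isomorphism
\[\theta_n:E_K^+/X^{p^{n-1}}\longrightarrow\OO_{K_n}/(\zeta_1-1).\]
For a given extension $L/K$ these maps are compatible once $n$ is large.
\end{itemize}

An element of $E_K$ fixed by an open subgroup of $\Gamma_K$ is algebraic over $\fp$. Indeed, otherwise that infinite group would fix a closed subfield over which $E_K$ is finite. Hence $(E^s)^{\mathcal G_K}=k_K$.

Let $\T_K$ be the category of finite-dimensional $E_K$-vector spaces with a continuous semilinear action of $\Gamma_K$. Every object has a stable $E_K^+$-lattice. For $L/K$ finite write $D_L=E_L\otimes D\in\T_L$. By Hilbert's Theorem 90 we may view $D$ as the semilinear representation $E^s\otimes D$ of $\mathcal G_K$. This gives conjugates ${}^\sigma D$, and a functor $\Ind_L^K:\T_L\to\T_K$ which is left adjoint to base change. Over the Galois closure of $L/K$, the object $\Ind_L^KD$ becomes $\bigoplus_{\sigma\in\mathcal G_K/\mathcal G_L}{}^\sigma D$.

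We begin with lines, that is, objects of dimension one. Let
\[B=\{\beta\in\overline{\mathbb Q}_p:\ |\beta-1|<1,\ N_{\qp(\beta)/\qp}(\beta)=1\}.\]
As $1+p\zp$ is torsion-free, the norm condition may be tested in any finite extension containing $\beta$. On a basis vector of a line $\mathcal L$, the generator $\gamma$ acts by a unit $u=(u_n)_n$ of $E_K^+$. Put
\[\beta(\mathcal L)=N_{K_n/K}(u_n).\]
This is independent of $n$ and of the basis, and $\beta({}^\sigma\mathcal L)=\sigma\beta(\mathcal L)$. It is unchanged by base change. Indeed, if $\gamma_L=\gamma^j$, then $u$ is replaced by $\prod_{i<j}\gamma^iu$, while $\Gal(L_n/L)$ is the subgroup of index $j$ in $\Gal(K_n/K)$ for large $n$.

Let $t=X^{p-1}$, so that $\gamma t/t$ is a principal unit. For $a\in\zp$ let $E_K(a)$ be the line with $u=(\gamma t/t)^a$. Its base change to $L$ is $E_L(a)$. Write $\operatorname{Pic}_K$ for the group of isomorphism classes of lines, and $e_K$ for the tame ramification index of $K/\qp$.

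\begin{lem}\label{pic}
There is an exact sequence
\[0\to\zp/e_K^{-1}\Z\xrightarrow{\,a\mapsto E_K(a)\,}\operatorname{Pic}_K\xrightarrow{\ \beta\ }B\cap K\to1.\]
\end{lem}

\begin{proof}
Let $u$ be any unit of $E_K^+$ and $\beta=N_{K_n/K}u_n$. We have $(u\gamma)^{\nu_n}=w\gamma^{\nu_n}$, where $\theta_n(w)$ is the class of $\beta$. The operator $u\gamma$ extends to a continuous action of $\Gamma_K$ exactly when $w$ is a principal unit for large $n$: in that case $w\gamma^{\nu_n}$ is unipotent on all finite quotients of $E_K^+$. So continuity means $|\beta-1|<1$. By local class field theory, a unit of $K$ is a norm from every $K_n$ exactly when its norm to $\qp$ is $1$. By compactness it then comes from a norm-coherent sequence of units. So the image of $\beta$ is $B\cap K$.

Suppose $\beta=1$. Then $u_n=\gamma y_n/y_n$, with $y_n\in K_n^\times$ unique up to $K^\times$. The normalized valuations of the $y_n$ define an element
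\[\alpha(u)\in Z:=\varprojlim\Z/e(K_n/K)=\zp\times\Z/\epsilon,\]
where $\epsilon$ is the tame ramification index of $K_1/K$. For $y\in E_K^\times$, the element $\alpha(\gamma y/y)$ is the valuation of $y$. If $\alpha(u)=0$, the $y_n$ can be chosen to be units, and then to be norm-coherent by compactness. Hence $\alpha$ embeds $\ker\beta$ in $Z/\Z$.

The valuation of $t$ is $m=e(K_n/\qp)/p^{n-1}$ for large $n$, and its prime-to-$p$ part is $\epsilon e_K$. So $E_K(a)$ maps to $(ma,0)$. As $m\zp\times0$ is open in $Z$ and $\Z$ is dense, these elements exhaust $Z/\Z$. Finally $(ma,0)\in\Z$ means $ma\in\epsilon\Z$, which for $a\in\zp$ means $a\in e_K^{-1}\Z$.
\end{proof}

Now let $D\in\T_K$ have dimension $r$. Let $A\in GL_r(E_K^+)$ be the matrix of $\gamma$ on a stable lattice. For large $n$ choose any lift $A_n\in GL_r(\OO_{K_n})$ of $\theta_n(A)$, and put
\begin{equation}\label{lift}
\phi_n=A_n\gamma,\qquad\Phi_n=\phi_n^{\nu_n},\qquad f_n(T)=\det(T-\Phi_n).
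\end{equation}
The operator $\Phi_n$ on $K_n^r$ is linear and commutes with the semilinear operator $\phi_n$. Hence $f_n\in\OO_K[T]$. If $L/K$ is finite and $\gamma_L=\gamma^j$, then for large $n$ the operator $\gamma_L\otimes\phi_n^j$ on $L_n^r$ is such a lift for $D_L$, with the same $\Phi_n$.

\begin{prop}\label{tri}
There is a finite extension $L/K$ such that $D_L$ is a successive extension of lines.
\end{prop}

\begin{proof}
By induction on $r$ it suffices to find one stable line. The field $K$ has only finitely many extensions of degree at most $r$. Replacing it by their compositum, we may assume that every $f_n$ has a root $\beta_n\in K$.

The space $W_n=\ker(\Phi_n-\beta_n)$ is stable under $\phi_n$; let $s\leq r$ be its dimension. Taking determinants on $W_n$ shows that $\beta_n^s$ is a norm from $K_n$. Let $L/K$ be an extension of degree $r!$. Then $N_{L/K}\beta_n=\beta_n^{r!}$ is a norm from $K_n$. By local class field theory, $\beta_n=N_{L_n/L}(b_n)$ for some $b_n\in L_n^\times$.

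Let $\psi_n=\gamma_L\otimes\phi_n^j$. Then $b_n^{-1}\psi_n$ defines a semilinear action of $\Gal(L_n/L)$ on $L_n\otimes W_n$. By Hilbert's Theorem 90 it fixes a non-zero vector. Rescaling this vector gives a primitive $w_n\in\OO_{L_n}^r$ with $w_n\wedge\psi_nw_n=0$.

By (N2) there is a primitive vector $m_n\in(E_L^+)^r$ which maps to the class of $w_n$, and it satisfies
\[m_n\wedge\gamma_Lm_n\equiv0\pmod{X^{p^{n-1}}}.\]
Here $\gamma_L$ acts as on $D_L$. The field $L$ does not depend on $n$, and the set of primitive vectors is compact. A limit point $m$ of the $m_n$ satisfies $m\wedge\gamma_Lm=0$, so it spans a stable line.
\end{proof}

If $\mathcal L_1,\dots,\mathcal L_r$ are the composition factors of $D_L$, we define
\[F_D(T)=\prod_{i=1}^r\bigl(T-\beta(\mathcal L_i)\bigr).\]
This does not depend on $L$. It lies in $K[T]$ because ${}^\sigma D\cong D$ for $\sigma\in\mathcal G_K$. It is multiplicative in exact sequences, its roots lie in $B$, and $F_{\Ind_L^KD}=N_{L/K}F_D$.

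\begin{lem}\label{resline}
Let $L/K$ be finite Galois. Every non-zero semilinear representation $W$ of $\Gal(L/K)$ over $k_L$ has a stable line.
\end{lem}

\begin{proof}
Wild inertia is a normal $p$-group, so we may replace $W$ by its non-zero space of invariants. The inertia group $I$ then acts diagonally, through powers of the tame character $\omega:I\to k_L^\times$. Since $\omega(\sigma\tau\sigma^{-1})=\sigma(\omega(\tau))$, each eigenspace is stable under $\Gal(L/K)$. So we may assume that $I$ acts by scalars.

Let $\sigma$ lift Frobenius and let $f=[k_L:k_K]$. Then $\sigma^f\in I$ acts by a scalar commuting with $\sigma$. This scalar lies in $k_K^\times$, so it is the norm of some $b\in k_L^\times$. By Hilbert's Theorem 90, $b^{-1}\sigma$ fixes a non-zero vector, which spans a stable line.
\end{proof}

\begin{thm}\label{class}
An object $D\in\T_K$ is simple if and only if $F_D$ is irreducible over $K$. For $\beta\in B$ and $K'=K(\beta)$, the functor $\Ind_{K'}^K$ gives a bijection
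\[\{\mathcal L\in\operatorname{Pic}_{K'}:\beta(\mathcal L)=\beta\}\longrightarrow\{D\in\T_K\text{ simple}:F_D(\beta)=0\}/\cong.\]
Both sets are non-empty, and $\zp/e_{K'}^{-1}\Z$ permutes them simply transitively.
\end{thm}

\begin{proof}
If $\beta(\mathcal L)=\beta$, the polynomial of $\Ind_{K'}^K\mathcal L$ is the minimal polynomial of $\beta$. An object with irreducible polynomial is simple, by multiplicativity. So the map is well defined. It is injective because $\mathcal L$ is the only composition factor of $(\Ind_{K'}^K\mathcal L)_{K'}$ whose polynomial vanishes at $\beta$.

Let $D$ be simple. Choose a finite Galois extension $L/K$ such that $D_L$ contains a line, say with invariant $\beta$. Put $K'=K(\beta)\subseteq L$. By Lemma \ref{pic} for $K'$, there is a line $\mathcal N$ over $K'$ with invariant $\beta$. By the same lemma for $L$, we can twist $\mathcal N$ by some $E_{K'}(a)$ so that $\mathcal N_L$ is the given line. Then
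\[W=(E^s\otimes\mathcal N^{-1}\otimes D_{K'})^{\mathcal G_L}\]
is a non-zero semilinear representation of $\Gal(L/K')$ over $k_L$. By Lemma \ref{resline} it has a stable line. The $E^s$-span of this line descends to a line in $\mathcal N^{-1}\otimes D_{K'}$ which becomes trivial over $L$.

Hence $D_{K'}$ contains a line $\mathcal L$ with $\beta(\mathcal L)=\beta$. The adjoint map $\Ind_{K'}^K\mathcal L\to D$ is a non-zero map of simple objects, so it is an isomorphism. In particular $F_D$ is irreducible. Conjugating $\mathcal L$ replaces $\beta$ by any other root of $F_D$, which proves surjectivity. The last assertion is Lemma \ref{pic}.
\end{proof}

\section{Split solvable groups}

Call an $\Omega(U)$-module \emph{elementary} if it is of one of the following two kinds.
\begin{itemize}
\item[(a)] It is the ring of integers of a local field of characteristic $p$, and $U$ acts by multiplication through a continuous character with infinite image.
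\item[(b)] It is an $E_L^+$-lattice in a line of some $\T_L$, and $U$ acts through a continuous homomorphism $U\to\zp\rtimes\Gamma_L$ with open image. Here $a\in\zp$ acts as multiplication by $q^a$.
\end{itemize}

\begin{thm}\label{lie}
If $\g$ is split solvable, every just infinite $\Omega(G)$-module $M$ embeds in $\Omega(G)\otimes_{\Omega(U)}S$ for some open subgroup $U$ and some elementary $\Omega(U)$-module $S$.
\end{thm}

\begin{proof}
By Frobenius reciprocity it suffices to find a $U$-map $M\to S$ with infinite image.

Among all infinite quotients $N$ of $M$ over open subgroups $U$, choose one for which the image of $U$ in $\operatorname{Aut}N$ has least dimension. Shrinking $U$, we may assume that this image is uniform; we call it $G$ from now on. We may also assume that $N$ is just infinite. Since $G$ is torsion-free, minimality gives:
\begin{itemize}
\item[$(*)$] every open subgroup $U\subseteq G$ acts faithfully on every infinite $U$-quotient of $N$.
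\end{itemize}

Let $A=\overline{\langle h\rangle}\cong\zp$ be normal in $G$, and put $z=h-1$. Then $zN$ is a non-zero submodule, so it has finite index. The kernel of $z$ is a submodule of infinite index, so it is zero. Thus $N$ is free of finite rank over $\fp[[z]]$.

The centralizer $C$ of $A$ is therefore a solvable linear group in characteristic $p$. By the Lie--Kolchin theorem it has a subgroup of finite index whose commutators are unipotent. They are then torsion, hence trivial. In a uniform group, elements with commuting powers commute, so $C$ is abelian.

Let $R$ be the image of $\Omega(C)$ in $\operatorname{End}N$. Let $E$ be a residue field of the finite $\fp((z))$-algebra $R[1/z]$, and let $U\supseteq C$ be the open stabilizer of the corresponding maximal ideal. Then $U$ acts on $E$ through $U/C$, and it acts semilinearly on $D=E\otimes_RN\neq0$. By $(*)$, the group $C$ embeds in the principal units of $E$. If $C=G$, a suitable linear form on $D$ maps $N$ to a module of kind (a), and we are done.

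Otherwise the action on $A$ identifies $U/C$ with an open subgroup $\Gamma\subseteq1+p\zp$. Write $h=q^{p^k}$ with $q\in E\setminus E^p$. Then $E$ is finite separable over $\fp((q-1))$, and $g(q)=q^g$ for $g\in\Gamma$. By (N1) we can identify $E$ with some $E_K$, compatibly with $q$. The two continuous actions of $\Gamma\cap\Gamma_K$ on $E$ differ by elements of the finite group $\operatorname{Aut}(E/\fp((q-1)))$. So they agree on an open subgroup. After shrinking $U$ and enlarging $K$ inside $K_\infty$, we may assume that $\Gamma=\Gamma_K$, with its usual action.

We claim that $C\subseteq q^{\zp}$. Let $u$ be any principal unit whose $\Gamma$-conjugates lie in a finitely generated $\zp$-module of principal units. Write $du/u=w\,dq/q$. The form $du/u$ has finitely many conjugates, so $w$ is algebraic over $\fp$. The Cartier operator fixes logarithmic forms, so $w\in\fp$. Hence $u=q^iu_1^p$ for an integer $i$ and a principal unit $u_1$. Raising to the $p$-th power is injective, so $u_1$ has the same finiteness property as $u$. Iterating gives $u\in q^{\zp}$, which proves the claim.

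Choosing a lift of $\Gamma$, we now have $U=C\rtimes\Gamma_K$ and $D\in\T_K$. By Proposition \ref{tri}, some $D_L$ has a line $\mathcal L$ as a quotient. The map $N\to\mathcal L$ is equivariant for $C\rtimes\Gamma_L$. Its image is compact and non-zero, and it is infinite because it has no $z$-torsion. So it lies in a module of kind (b).
\end{proof}

\section{The false Tate curve}

Let $G=H\rtimes\Gamma$, where $H=\zp$ and $\Gamma$ is open in $\zp^\times$. Put $K=\qp(\mu_{p^\infty})^\Gamma$, so that $\Gamma=\Gamma_K$ and $E_K=\fp((X))$. Identify $\Lambda(H)$ with $\zp[[X]]$.

\begin{cor}\label{list}
The map $N\mapsto N[1/X]$ is a bijection from the just infinite $\Omega(G)$-modules with non-trivial action of $H$, up to isomorphism in $\mathcal Q(G)$, to the simple objects of $\T_K$ listed in Theorem \ref{class}.
\end{cor}

\begin{proof}
As in the previous proof, such an $N$ is free of finite rank over $\fp[[X]]$. A stable lattice in $D\in\T_K$ is just infinite exactly when $D$ is simple. Any two lattices in $D$ are commensurable, and inverting $X$ kills finite modules.
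\end{proof}

It remains to relate $F_D$ to characteristic polynomials in the usual sense. The counting of words in the next proof is the standard route to Fermat's little theorem for matrices. Asvin G \cite{As} used an argument of this kind to prove convergence for matrices over $\zp[[X]]$.

\begin{prop}\label{conv}
Let $K$ be any finite extension of $\qp$ and $D\in\T_K$. For any choice of lifts in \eqref{lift}, there is a constant $c$ such that $f_n\equiv F_D\pmod{p^{n-c}}$ for large $n$.
\end{prop}

\begin{proof}
Base change, and change of basis of the lattice, carry lifts to lifts with the same $f_n$. By Proposition \ref{tri} we may therefore assume that $A$ is triangular. Choose a second lift $\phi'$ which is triangular and whose diagonal entries are the $n$-th components of those of $A$. Its polynomial is exactly $F_D$. Write $\phi_n=\phi'+\psi$, where $\psi$ is semilinear and divisible by $\zeta_1-1$.

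For $1\leq i\leq r$, expand $\phi_n^{i\nu_n}-\phi'^{\,i\nu_n}$ as a sum of words of length $i\nu_n$ in $\phi'$ and $\psi$. Each word is a $K_n$-linear map and contains $\psi$. Rotating a word by one letter replaces its trace by a conjugate under $\gamma^{\pm1}$. Consider a rotation orbit of size $s$, and let $\tau$ be the trace of one of its words. Then $\tau$ is fixed by $\gamma^s$. The word contains at least $i\nu_n/s$ letters $\psi$, so, with $v(p)=1$,
\[v(\tau)\geq\frac{i\nu_n}{s(p-1)}\geq\frac{p^{v(\nu_n)-v(s)}}{p-1}\geq v(\nu_n)-v(s).\]
The orbit contributes $\sum_{k<s}\gamma^k\tau$, which is $s$ times the normalized trace of $\tau$ down to $K$. The normalized trace $K_\infty\to K$ is bounded \cite[\S3.1]{Ta}. So the contribution has valuation at least $v(\nu_n)-O(1)=n-O(1)$. Thus the first $r$ power sums of the roots of $f_n$ and $F_D$ agree to this precision, and Newton's identities finish the proof.
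\end{proof}

Let $M$ be a $\Lambda(G)$-module which is finitely generated over $\Lambda(H)$, of rank $r$. Let $f_{M,n}$ be the characteristic polynomial of the linear map $\gamma^{\nu_n}$ on
\[M\otimes_{\Lambda(H)}\qp(\zeta_n),\qquad X\mapsto\zeta_n-1.\]
For large $n$ it has degree $r$. It records the part of $M$ on which $H$ acts by a character of order $p^n$.

\begin{thm}\label{limit}
Let $M^{**}$ be the bidual of $M$ over $\Lambda(H)$, and put $D=(M^{**}/p)[1/X]\in\T_K$.
\begin{enumerate}
\item The polynomials $f_{M,n}$ converge to $F_M:=F_D$. The irreducible factors of $F_M$ over $K$ are the polynomials of the composition factors of $D$.
\item A monic polynomial over $K$ equals $F_M$ for some $M$ if and only if each of its roots is a principal unit whose norm to $\qp$ is $1$.
\item $F_M$ is multiplicative in exact sequences, and $F_M=1$ exactly when $M$ is pseudo-null. If $F_M$ is irreducible, then $M$ is simple modulo pseudo-null modules.
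\end{enumerate}
\end{thm}

\begin{proof}
The module $M^{**}$ is free over $\zp[[X]]$, and it has the same polynomials $f_{M,n}$ as $M$ for large $n$. If $\tilde A(X)$ is the matrix of $\gamma$ on it, then $\tilde A(\zeta_n-1)$ is a lift as in \eqref{lift}. So (1) follows from Proposition \ref{conv} and Theorem \ref{class}.

The roots of $F_D$ lie in $B$. Conversely, by Theorem \ref{class} every monic polynomial over $K$ with roots in $B$ is $F_D$ for a direct sum $D$ of simple objects. Lift the matrix of $\gamma$ on a stable lattice to $GL_r(\zp[[X]])$. For large $n$, the resulting operator $\gamma^{\nu_n}$ on $M=\zp[[X]]^r$ is unipotent modulo each power of $(p,X)$. So the action extends continuously to $\Gamma$, and $F_M=F_D$. This proves (2).

A given short exact sequence stays exact after tensoring with $\qp(\zeta_n)$ for large $n$. This gives multiplicativity. The rest of (3) follows because $\deg F_M=r$, and $M$ is pseudo-null exactly when $r=0$ \cite[Prop.~5.4]{V}.
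\end{proof}

\begin{ex}
The theorem applies to the unramified Iwasawa module of $\mathbb Q(\mu_{p^\infty},p^{1/p^\infty})$, by \cite[Thm.~8.2]{V} and the theorem of Ferrero and Washington. It also applies to the dual Selmer groups of ordinary elliptic curves over false Tate curve extensions, whenever these are finitely generated over $\Lambda(H)$; examples of positive rank are given in \cite{HV}. If $\Gamma=\zp^\times$, as happens over $\mathbb Q$, then $F_M\in\zp[T]$. In that case every irreducible factor of the limit has roots with product $1$. In particular, the only possible root in $\qp$ is $1$.
\end{ex}

\end{document}
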